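\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Separable rational connectedness and global $F$-regularity]{On separable rational connectedness of globally $F$-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of prime characteristic. We study whether a smooth projective globally $F$-regular variety over $k$ must be separably rationally connected. We give a negative answer by constructing, in characteristic two, a smooth projective globally $F$-regular fourfold with a nonzero regular $2$-form.
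\end{abstract}

\subjclass[2020]{14M22, 13A35, 14G17}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a normal projective variety over $k$. Following \cite{Smith}, we call $X$ \emph{globally $F$-regular} if, for each effective Cartier divisor $D$, the natural map
\[\cO_X\to F^e_*\cO_X(D)\]
splits for some $e\geq 1$. Such varieties are of Fano type by \cite{SS}, and they satisfy $H^i(X,\cO_X)=0$ for $i>0$ by \cite[Corollary 4.3]{Smith}. When $X$ is smooth, it is \emph{separably rationally connected} if there is a morphism $\PP^1\to X$ along which the tangent bundle is ample. In that case
\begin{equation}\label{eq:kollar}
H^0(X,\Omega^i_X)=0\quad\text{for all } i>0
\end{equation}
({\it cf.} \cite[IV.3.8]{KollarBook}). This paper is about the following question.

\begin{question}\label{question}
Is every smooth projective globally $F$-regular variety separably rationally connected?
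\end{question}

The question comes from two directions. In characteristic zero, varieties of Fano type are rationally connected \cite{QZhang,HM}, and globally $F$-regular varieties are their usual counterpart in characteristic $p$. Gongyo, Li, Patakfalvi, Schwede, Tanaka and Zong proved that globally $F$-regular threefolds are rationally chain connected when $p\geq 11$. For the same primes they obtained separable rational connectedness for terminal globally $F$-regular threefolds with a Fano fibration over a curve or a surface \cite[Theorems 0.1 and 0.2]{GLPSTZ}. Recently Jovinelly, Lehmann and Riedl established rational chain connectedness in all dimensions and characteristics \cite[Theorem 1.1]{JLR}. They also point out that some of the inseparable covers of projective space in \cite{Kollar95} are globally $F$-regular and carry differential forms. These covers are singular, and global $F$-regularity need not pass to a resolution, so they do not answer Question \ref{question}.

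The second direction is Koll\'ar's question whether smooth Fano varieties are separably rationally connected. Waldron and Witaszek \cite{WW} answered it in the negative, but their example is irregular and hence not globally $F$-regular. Lehmann and Tanimoto have conjectured that Question \ref{question} has a positive answer for Fano varieties \cite[Conjecture 3.7]{LT}. As far as we know, it has been open whether smoothness and global $F$-regularity together already exclude such examples.

Our main result shows that they do not.

\begin{theorem}[Theorems \ref{thm:gfr} and \ref{thm:form}]\label{thm:intro}
Let $k$ be an algebraically closed field of characteristic $2$. There is a smooth projective globally $F$-regular fourfold $X$ over $k$ such that
\[H^0(X,\Omega^2_X)\neq 0.\]
In particular, $X$ is not separably rationally connected.
\end{theorem}

The same phenomenon then occurs in all higher dimensions.

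\begin{corollary}[Corollary \ref{cor:all}]
In characteristic $2$, Question \ref{question} has a negative answer in each dimension $n\geq 4$, even for unirational varieties. Hodge symmetry fails for smooth projective globally $F$-regular varieties in these dimensions.
\end{corollary}

Our fourfold is not Fano (Remark \ref{rem:notfano}). Thus we do not settle the conjecture of Lehmann and Tanimoto; we show that its Fano hypothesis cannot be dropped. We have no example in odd characteristic.

The fourfold maps onto $\PP^1\times\PP^1$ with general fiber $\PP^1\times\PP^1$. Its $2$-form is the pull-back of a rational form on the base with a pole along an elliptic curve, and the pole disappears because the map is nowhere smooth over that curve. Consequently, separable rational connectedness does not pass from the base and the general fiber to the total space; see Remark \ref{rem:fibration}.

The construction draws on several earlier ideas. Producing differential forms from inseparable covers is due to Koll\'ar \cite{Kollar95}, and his method was applied to conic bundles in characteristic $2$ in \cite{AO}. Removing the residues of a class by passing to a conic or quadric bundle goes back to \cite{AM,CTO}. Double covers of symmetric determinantal loci were studied in characteristic zero in \cite{HT}, and were used in \cite{OR} to construct Fano manifolds with torsion in their third cohomology. The new point here is to choose such a cover in characteristic $2$ that is smooth and globally $F$-regular at the same time.

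In \S\ref{sec:gen} we record what we need about symmetric matrices and $F$-regularity. In \S\ref{sec:main} we construct $X$ and prove that it is smooth and globally $F$-regular. In \S\ref{sec:app} we produce the $2$-form and answer Question \ref{question}.

\section{Some generalities on symmetric matrices and $F$-regularity}\label{sec:gen}

From now on $k$ is algebraically closed of characteristic $2$, and points are closed points.

Let $M$ be a symmetric $n\times n$ matrix over a $k$-algebra. In the expansion of $\det M$, a permutation and its inverse contribute the same term, so only the permutations $\sigma$ with $\sigma^2=1$ survive. Off-diagonal entries therefore occur only through their squares, and
\begin{equation}\label{eq:ddet}
d(\det M)=\sum_i \adj(M)_{ii}\,dM_{ii},
\end{equation}
where $\adj(M)$ is the adjugate matrix. It also follows that an invertible symmetric matrix of odd size has a nonzero diagonal entry. Recall that, over any field, a symmetric matrix of rank $r$ has an invertible principal submatrix of size $r$.

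Now let $U$ be a smooth variety and let $M$ be a symmetric $n\times n$ matrix of regular functions on $U$. We define a closed subscheme of $U\times\bA^n$ by
\[U(M):=\{Mv=0,\ \ vv^T=\adj(M)\},\]
where $v$ is the column of coordinates on $\bA^n$. Since $v_i^2=\adj(M)_{ii}$, the map $U(M)\to U$ is finite and injective. Its image lies in $\{\det M=0\}$. The parity of the degree in $v$ makes $\cO_{U(M)}$ a $\ZZ/2$-graded $\cO_U$-algebra.

\begin{lemma}\label{lem:schur}
Suppose that $M=\left(\begin{smallmatrix}M_0&L\\L^T&M_1\end{smallmatrix}\right)$, where $M_0$ is invertible of size $r$ with $0<r<n$. Set $\delta=\det M_0$ and let $N=M_1+L^TM_0^{-1}L$ be the Schur complement. Let $w$ be the column of the last $n-r$ coordinates of $v$. Then
\[U(M)\cong\{Nw=0,\ \ ww^T=\delta\adj(N)\}\subseteq U\times\bA^{n-r}.\]
\end{lemma}

\begin{proof}
Put $Q=\left(\begin{smallmatrix}I&M_0^{-1}L\\0&I\end{smallmatrix}\right)$, so that $M=Q^T\diag(M_0,N)Q$, and write $Qv=(w_0,w)^T$. The equation $Mv=0$ becomes $w_0=0$ and $Nw=0$. We have
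\[Q\adj(M)Q^T=\diag\bigl(\det(N)\adj(M_0),\ \delta\adj(N)\bigr),\]
so the remaining equations are $\det N=0$ and $ww^T=\delta\adj(N)$. The first of these is redundant, since the others give $0=Nww^T=\delta\det(N)I$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\xi\in U$ be a point where $M$ has rank $r\in\{n-1,n-2\}$, with $r>0$. Choose a principal submatrix of size $r$ that is invertible at $\xi$, and let $\delta$ and $N$ be as in Lemma \ref{lem:schur}.
\begin{enumerate}
\item If $r=n-1$, then over a neighborhood of $\xi$ the scheme $U(M)$ is given by $\det M=0$ and $w^2=\delta$. If $d(\det M)$ and $d\delta$ are linearly independent at $\xi$, then $U(M)$ is smooth of dimension $\dim U-1$ above $\xi$.
\item If $r=n-2$ and $dN_{11},dN_{12},dN_{22}$ are linearly independent at $\xi$, then $U(M)$ is smooth of dimension $\dim U-1$ above $\xi$. Moreover, the locus of rank $n-2$ has codimension $3$ in $U$ near $\xi$.
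\end{enumerate}
In both cases the even part of $\cO_{U(M)}$ is $\cO_U/(\det M)$ near $\xi$.
\end{lemma}

\begin{proof}
In (1), the equation $w^2=\delta$ makes $w$ a unit. Hence $Nw=0$ is equivalent to the vanishing of $\det M=\delta N$. In (2), the equations
\begin{equation}\label{eq:corank2}
w_2^2=\delta N_{11},\qquad w_1w_2=\delta N_{12},\qquad w_1^2=\delta N_{22}
\end{equation}
imply $Nw=0$, and $w=0$ above $\xi$. Smoothness follows in both cases from the Jacobian criterion. The locus of rank $n-2$ is $\{N=0\}$.

The last assertion is clear in (1). In (2), the algebra $\cO_{U(M)}$ is a base change of the map $k[x_{11},x_{12},x_{22}]\to k[w_1,w_2]$ given by $x_{ij}\mapsto w_iw_j$. The even part of $k[w_1,w_2]$ is $k[x_{11},x_{12},x_{22}]/(x_{11}x_{22}+x_{12}^2)$, which proves the assertion.
\end{proof}

An $F$-finite domain $R$ is \emph{strongly $F$-regular} if, for each nonzero $c\in R$, some $R$-linear map $F^e_*R\to R$ with $e\geq1$ sends $c$ to $1$. We will use the following standard facts.

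\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{HH}, \cite[Theorem 3.10]{Smith}}]\label{thm:facts}
Let $R$ be an $F$-finite domain.
\begin{enumerate}
\item If $R$ is regular, or is a direct summand of a strongly $F$-regular ring, then $R$ is strongly $F$-regular. Strongly $F$-regular rings are normal.
\item Let $c\in R$ be a nonzero element such that $R_c$ is strongly $F$-regular. If some $R$-linear map $F^e_*R\to R$ with $e\geq1$ sends $c$ to $1$, then $R$ is strongly $F$-regular.
\item A projective variety is globally $F$-regular if and only if its section ring with respect to some (equivalently, every) ample line bundle is strongly $F$-regular.
\end{enumerate}
\end{theorem}

The next lemma is a global form of an argument of Carvajal-Rojas \cite{CR}.

\begin{lemma}\label{lem:transfer}
Let $\pi\colon X\to Z$ be a finite surjective morphism of normal projective varieties, and let $\tau\colon\pi_*\cO_X\to\cO_Z$ be an $\cO_Z$-linear map with $\tau(1)=1$. Assume that the pairing $(s,s')\mapsto\tau(ss')$ is perfect outside a closed subset of codimension at least $2$ in $Z$. If $Z$ is globally $F$-regular, then so is $X$.
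\end{lemma}

\begin{proof}
The pairing defines a map $\pi_*\cO_X\to\mathcal{H}om_Z(\pi_*\cO_X,\cO_Z)$. It is an isomorphism in codimension one between reflexive sheaves, hence an isomorphism. By adjunction, composition with $\tau$ gives
\[\Hom_X(\mathcal{G},\cO_X)\cong\Hom_Z(\pi_*\mathcal{G},\cO_Z)\]
for each coherent sheaf $\mathcal{G}$ on $X$.

Let $D$ be an effective Cartier divisor on $X$. Choose an effective Cartier divisor $D'$ on $Z$ with $\pi^*D'\geq D$, and a map $\varphi\colon F^e_*\cO_Z(D')\to\cO_Z$ with $\varphi(1)=1$. The composite
\[\pi_*F^e_*\cO_X(\pi^*D')\xrightarrow{F^e_*\tau}F^e_*\cO_Z(D')\xrightarrow{\ \varphi\ }\cO_Z\]
equals $\tau\circ\Phi$ for an $\cO_X$-linear map $\Phi\colon F^e_*\cO_X(\pi^*D')\to\cO_X$. The global function $\Phi(1)$ is constant and $\tau(\Phi(1))=1$, so $\Phi(1)=1$. Restricting $\Phi$ to $F^e_*\cO_X(D)$ gives the required splitting.
\end{proof}

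\section{The construction and the main technical results}\label{sec:main}

Let $P=k[a_1,b_1,a_2,b_2,a_3,b_3,a_4,b_4,z]$. We grade $P$ by $\ZZ^4$, with basis $e_1,\dots,e_4$, as follows:
\[
\begin{array}{c|ccccccc}
 &a_1,b_1&a_2,b_2&a_3&b_3&a_4&b_4&z\\ \hline
\deg&e_1&e_2&e_3-e_1&e_3+e_1&e_4-e_2&e_4+e_2&e_3+e_4
\end{array}
\]
We call $a_1,b_1,a_2,b_2$ the \emph{base variables} and regard them as homogeneous coordinates on $S=\PP^1\times\PP^1$. Set
\[u_i=a_ib_i,\qquad c=(a_1+b_1)(a_2+b_2),\qquad h=a_1a_2+b_1b_2,\qquad \Delta=u_1u_2+c^2.\]
The form $du_i=a_i\,db_i+b_i\,da_i$ vanishes only where $a_i=b_i=0$. At each point, the nonzero forms among $du_1,\dots,du_4$ are linearly independent.

Let $C=\{\Delta=0\}\subset S$. Since $c\neq0$ at the four points of $S$ where $u_1=u_2=0$, the forms $u_1$ and $u_2$ have no common zero on $C$. From
\begin{equation}\label{eq:dDelta}
d\Delta=u_2\,du_1+u_1\,du_2
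\end{equation}
we see that $C$ is smooth, and that its first projection to $\PP^1$ is \'etale where $u_1\neq0$. The zeros of $c$ on $C$ are the zeros of $u_1u_2$ on $C$. In the coordinates $(a_1/b_1,a_2/b_2)$ they are $(0,1)$, $(\infty,1)$, $(1,0)$ and $(1,\infty)$. The form $h$ is nonzero at each of them.

For quadratic forms $g_3\in k[a_1,b_1]$ and $g_4\in k[a_2,b_2]$, set
\[G_3=u_2g_3+ch+h^2,\qquad G_4=u_1g_4+ch+h^2.\]

\begin{lemma}\label{lem:choice}
One can choose $g_3$ and $g_4$ so that $G_3$, $G_4$ and $G_3+G_4$ have only simple zeros on $C$, and so that $G_3$ and $G_4$ have no common zero on $C$.
\end{lemma}

\begin{proof}
Let $G$ be a form of bidegree $(2,2)$ that is nonzero at the points of $C\cap\{u_2=0\}$, and let $g\in k[a_1,b_1]$ be a general quadratic form. Then $G+u_2g$ has no zero in any finite subset of $C$ given in advance. In particular it has none where $u_1u_2=0$. At every other point of $C$ the first projection is \'etale, so a multiple zero there imposes two independent conditions on $g$. As $\dim C=1$, all zeros of $G+u_2g$ on $C$ are simple. The same holds with the two factors of $S$ interchanged.

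First choose $g_4$ so that $G_4$ has simple zeros and $g_4(1,0)g_4(0,1)\neq0$. Then $u_1g_4$ is nonzero at the points of $C\cap\{u_2=0\}$. Since $G_3+G_4=u_1g_4+u_2g_3$, applying the first paragraph to $G=ch+h^2$ and to $G=u_1g_4$ shows that a general $g_3$ works.
\end{proof}

We fix such $g_3$ and $g_4$, and consider the symmetric matrix
\[
M=\begin{pmatrix}
u_1&c&b_3+a_3g_3&a_4h\\
c&u_2&a_3h&b_4+a_4g_4\\
b_3+a_3g_3&a_3h&u_3&z\\
a_4h&b_4+a_4g_4&z&u_4
\end{pmatrix}.
\]
The entry $M_{ij}$ is homogeneous of degree $e_i+e_j$. The shape of $M$ and the conditions in Lemma \ref{lem:choice} are unchanged when we swap the indices $1\leftrightarrow2$ and $3\leftrightarrow4$ simultaneously. We refer to this as \emph{the symmetry}. Define open subsets of $\bA^9$ by
\begin{align*}
U_1&=\{(a_i,b_i)\neq0\text{ for }i=1,2,3,\text{ and }(a_4,b_4,z)\neq0\},\\
U_2&=\{u_3u_4\neq0\}.
\end{align*}
The first will define our fourfold. The second is needed to prove $F$-regularity.

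\begin{proposition}\label{prop:smooth}
On $U=U_1\cup U_2$ the matrix $M$ has rank at least $2$, and the locus of rank $2$ has codimension at least $3$. The scheme $U(M)$ is smooth of pure dimension $8$.
\end{proposition}

\begin{proof}
Let $\xi\in U$ be a point where $\det M=0$. We check the hypotheses of Lemma \ref{lem:local} at $\xi$.

Suppose that $I$ is a set of three indices such that the principal submatrix $M_I$ is invertible at $\xi$. Let $l$ be the fourth index and let $\delta=\det M_I$. By \eqref{eq:ddet}, the coefficient of $du_l$ is $\delta$ in $d(\det M)$ and is zero in $d\delta$. Hence Lemma \ref{lem:local}(1) applies provided that, at $\xi$,
\begin{equation}\label{eq:star}
du_l\neq0,\quad\text{and}\quad \adj(M_I)_{ii}\,du_i\neq0\ \text{ for some }i\in I.
\end{equation}

\smallskip
\emph{Case 1: $(a_1,b_1)=0$ or $(a_2,b_2)=0$.} Here $\xi\in U_2$, and by the symmetry we may assume $(a_1,b_1)=0$. The first row of $M$ is $(0,0,b_3,0)$, so $\det M=b_3^2(u_2u_4+M_{24}^2)$. If $(a_2,b_2)$ were also zero, this would equal $b_3^2b_4^2\neq0$. Hence $du_2\neq0$. For $I=\{1,3,4\}$ we have $\delta=b_3^2u_4\neq0$ and $\adj(M_I)_{44}=b_3^2$. Thus $M$ has rank $3$ and \eqref{eq:star} holds.

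\smallskip
\emph{Case 2: $(a_4,b_4)=0$.} Here $\xi\in U_1$ and $z\neq0$. The last row of $M$ is $(0,0,z,0)$, so $\det M=z^2\Delta$ and therefore $\Delta=0$. Choose $i\in\{1,2\}$ with $u_i\neq0$. For $I=\{i,3,4\}$ we have $\delta=z^2u_i\neq0$ and $\adj(M_I)_{ii}=z^2$. Again $M$ has rank $3$ and \eqref{eq:star} holds.

\smallskip
In the remaining cases all four pairs $(a_i,b_i)$ are nonzero at $\xi$.

\smallskip
\emph{Case 3: $M$ has rank $3$.} Take any $I$ with $M_I$ invertible. The matrix $\adj(M_I)$ is invertible, symmetric and of odd size, so it has a nonzero diagonal entry. This gives \eqref{eq:star}.

\smallskip
\emph{Case 4: $M$ has rank at most $2$ and $\Delta\neq0$.} The upper left $2\times2$ block has determinant $\Delta$, so the rank is $2$. The Schur complement $N$ of this block satisfies
\begin{equation}\label{eq:Njj}
N_{jj}=a_jb_j+\frac{u_2M_{1j}^2+u_1M_{2j}^2}{\Delta}\quad(j=3,4),\qquad \frac{\partial N_{34}}{\partial z}=1.
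\end{equation}
Modulo the differentials of the base variables we have $dN_{jj}=du_j$. Hence $dN_{33}$, $dN_{44}$ and $dN_{34}$ are independent, and Lemma \ref{lem:local}(2) applies.

\smallskip
\emph{Case 5: $M$ has rank at most $2$ and $\Delta=0$.} By the symmetry we may assume $u_2\neq0$. The Schur complement of the entry $u_2$ is
\begin{equation}\label{eq:N3}
\begin{pmatrix}t&\alpha_3&\alpha_4\\ \alpha_3&\beta_3&\zeta\\ \alpha_4&\zeta&\beta_4\end{pmatrix},
\qquad t=\frac{\Delta}{u_2},\quad \alpha_j=M_{1j}+\frac{cM_{2j}}{u_2},\quad \beta_j=a_jb_j+\frac{M_{2j}^2}{u_2},
\end{equation}
with $\zeta=z+M_{23}M_{24}/u_2$. We have $\alpha_j=p_ja_j+q_jb_j$, where
\[(p_3,q_3)=(g_3+ch/u_2,\ 1),\qquad (p_4,q_4)=(h+cg_4/u_2,\ c/u_2).\]
Both pairs are nonzero at $\xi$, because $c$ and $h$ have no common zero on $C$. Choose functions $r_j,s_j$ of the base variables, regular at $\xi$, with $r_jq_j+s_jp_j=1$, and put $\gamma_j=r_ja_j+s_jb_j$. Then $a_j=s_j\alpha_j+q_j\gamma_j$ and $b_j=r_j\alpha_j+p_j\gamma_j$. Since $M_{2j}$ is linear in $(a_j,b_j)$, it follows that
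\[\beta_j=\alpha_j\gamma_j+\rho_j\alpha_j^2+\kappa_j\gamma_j^2\]
for some functions $\rho_j,\kappa_j$ of the base variables. Substituting $(a_j,b_j)=(q_j,p_j)$ gives
\begin{equation}\label{eq:kappa}
\kappa_3=\frac{G_3}{u_2},\qquad \kappa_4=\frac{G_4}{u_2}+\frac{\Delta g_4}{u_2^2}.
\end{equation}

At $\xi$ the matrix \eqref{eq:N3} has rank at most $1$ and $t=0$. Hence $\alpha_j=0$, $\gamma_j\neq0$ and $\beta_j=\kappa_j\gamma_j^2$ there. By Lemma \ref{lem:choice} and \eqref{eq:kappa}, one of $\kappa_3,\kappa_4$ is nonzero at $\xi$, so $M$ has rank exactly $2$. The rest of the argument treats the indices $3$ and $4$ alike, so we assume $\kappa_4\neq0$.

The Schur complement of $\beta_4$ in \eqref{eq:N3} is the Schur complement of $M_{\{2,4\}}$ in $M$. Its entries are
\[t+\alpha_4^2/\beta_4,\qquad \alpha_3+\alpha_4\zeta/\beta_4,\qquad \beta_3+\zeta^2/\beta_4.\]
Let $\lambda\in k$ be the value of $\zeta/\beta_4$ at $\xi$, and let $\mu\in k$ be the value of $\lambda\gamma_4/\gamma_3$. The vanishing of the last entry says that $\kappa_3=\mu^2\kappa_4$ at $\xi$. The differentials of the three entries at $\xi$ are
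\[dt,\qquad d\alpha_3+\lambda\,d\alpha_4,\qquad d\beta_3+\lambda^2d\beta_4,\]
and $d\beta_j=\gamma_j\,d\alpha_j+\gamma_j^2\,d\kappa_j$ there. Adding $\gamma_3$ times the second differential to the third, we obtain
\[\lambda\gamma_3(1+\mu)\,d\alpha_4+\gamma_3^2\,(d\kappa_3+\mu^2d\kappa_4).\]
Now $dt\neq0$ by \eqref{eq:dDelta}, and $d\alpha_3,d\alpha_4$ are independent modulo the differentials of the base variables. So the three differentials are independent if $\mu\notin\{0,1\}$.

If $\mu\in\{0,1\}$, then $\kappa_3+\mu\kappa_4$ vanishes at $\xi$. On $\{\Delta=0\}$ this function equals $(G_3+\mu G_4)/u_2$, whose zeros are simple by Lemma \ref{lem:choice}. Therefore $dt$ and $d\kappa_3+\mu\,d\kappa_4$ are independent, and so are the three differentials. Thus Lemma \ref{lem:local}(2) applies in this case as well.
\end{proof}

The grading defines an action of $T=\mathbb{G}_m^4$ on $U_1$. The quotient $B=U_1/T$ is a $\PP^2$-bundle, with fiber coordinates $(a_4:b_4:z)$, over a $\PP^1$-bundle over $S$, with fiber coordinates $(a_3:b_3)$. Thus $B$ is a smooth projective toric fivefold with Cox ring $P$, and $U_1\to B$ is a Zariski locally trivial $T$-torsor. The equations of $U_1(M)$ are homogeneous if we set $\deg v_i=\sum_{j\neq i}e_j$. We may therefore define
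\[X:=U_1(M)/T,\qquad Z:=\{\det M=0\}\subset B.\]
We write $\pi\colon X\to Z$ and $f\colon X\to S$ for the natural maps.

\begin{proposition}\label{prop:X}
The scheme $X$ is a smooth projective variety of dimension $4$, and $\det M$ is irreducible. Over $S\setminus C$ the map $f$ is smooth, and each fiber is a product of two smooth conics.
\end{proposition}

\begin{proof}
The scheme $X$ is finite over $B$, and it is smooth of pure dimension $4$ by Proposition \ref{prop:smooth}. By Lemma \ref{lem:local}, $\cO_Z$ is the even part of $\pi_*\cO_X$. Hence the finite injective map $\pi$ is a homeomorphism. As $\det M$ is homogeneous of degree $2$ in $(a_4,b_4,z)$, the scheme $Z$ meets each plane of the $\PP^2$-bundle in a conic or in the whole plane. Therefore $Z$ and $X$ are connected, and so $X$ is integral. Then $Z$ is integral too. The complement of $U_1$ in $\bA^9$ has codimension $2$, so $\det M$ is irreducible.

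Over $\{\Delta\neq0\}$ the equations \eqref{eq:corank2} read
\[v_4^2=\Delta N_{33},\qquad v_3^2=\Delta N_{44},\qquad v_3v_4=\Delta N_{34},\]
with $N$ as in \eqref{eq:Njj}. The last equation determines $z$, and $(a_4,b_4)\neq0$ by Case 2 above. By \eqref{eq:Njj}, the first two equations define smooth conic bundles over $S\setminus C$, with fiber coordinates $(a_3:b_3:v_4)$ and $(a_4:b_4:v_3)$. Their fiber product is $f^{-1}(S\setminus C)$.
\end{proof}

\begin{theorem}\label{thm:gfr}
The ring $A=P/(\det M)$ is strongly $F$-regular, and $X$ is globally $F$-regular.
\end{theorem}

\begin{proof}
Let $m=u_1u_2u_3u_4z$ be the product of the variables. The ring $P$ is free over its subring of squares, with the squarefree monomials as a basis. So there is a unique additive map $\Tr\colon P\to P$ with $\Tr(r^2s)=r\Tr(s)$ that sends $m$ to $1$ and the other squarefree monomials to $0$. As in \cite{Fedder}, the maps
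\[\varphi(s)=\Tr(z\det(M)\,s),\qquad \psi(s)=\Tr(\det(M)\,s)\]
preserve the ideal $(\det M)$. They therefore induce $A$-linear maps $F_*A\to A$.

Expanding the determinant as in \S\ref{sec:gen}, we have
\[\det M=u_1u_2u_3u_4+\sum_{i<j}M_{ij}^2\prod_{l\neq i,j}u_l+(M_{12}M_{34}+M_{13}M_{24}+M_{14}M_{23})^2.\]
Only the first term contributes to $\Tr(z\det M)$, and only the term $M_{34}^2u_1u_2$ contributes to $\Tr(zu_3u_4\det M)$. Hence
\[\psi(z)=1,\qquad \varphi(u_3u_4)=M_{34}=z.\]
Thus the composite $\psi\circ F_*\varphi\colon F^2_*A\to A$ sends $u_3u_4$ to $1$.

By Lemma \ref{lem:local}, the localization $A_{u_3u_4}$ is a direct summand of the coordinate ring of the affine scheme $U_2(M)$. That ring is regular by Proposition \ref{prop:smooth}. Parts (1) and (2) of Theorem \ref{thm:facts} now show that $A$ is strongly $F$-regular.

If $\theta\in\ZZ^4$ is a sufficiently ample class on $B$, then the section ring of $Z$ with respect to $\theta$ is $\bigoplus_{n\geq0}A_{n\theta}$. This is a direct summand of $A$, so $Z$ is normal and globally $F$-regular by Theorem \ref{thm:facts}.

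Finally, let $\tau\colon\pi_*\cO_X\to\cO_Z$ be the projection onto the even part. Where $M$ has rank $3$, the sheaf $\pi_*\cO_X$ has the local basis $1,w$ of Lemma \ref{lem:local}(1). In this basis the pairing $\tau(ss')$ has the invertible matrix $\diag(1,\delta)$. The remaining locus has codimension at least $2$ in $Z$ by Proposition \ref{prop:smooth}. Lemma \ref{lem:transfer} shows that $X$ is globally $F$-regular.
\end{proof}

\section{An application to separable rational connectedness}\label{sec:app}

We keep the notation of \S\ref{sec:main}. Put $x=a_1/b_1$ and $y=a_2/b_2$, and consider the rational $2$-form
\[\eta=\frac{dx\wedge dy}{xy+(1+x)^2(1+y)^2}\]
on $S$. Since $dx=du_1/b_1^2$ and $dy=du_2/b_2^2$, its expression in homogeneous coordinates is $du_1\wedge du_2/\Delta$. In particular $\eta$ has a simple pole along $C$ and no other poles or zeros.

\begin{theorem}\label{thm:form}
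The form $f^*\eta$ is a nonzero regular $2$-form on $X$. Consequently, $X$ is not separably rationally connected.
\end{theorem}

\begin{proof}
Since $f$ is smooth over $S\setminus C$, the form $f^*\eta$ is nonzero. The map $U_1(M)\to X$ is a Zariski locally trivial torsor, so it suffices to show that
\[\omega=\frac{du_1\wedge du_2}{\Delta}\]
is regular on $U_1(M)$. This is clear where $\Delta\neq0$. The locus $\{\Delta=0\}$ is covered by the open sets $\{u_2\neq0\}$ and $\{u_1\neq0\}$. We treat the first; the second is handled in the same way after swapping the indices.

Apply Lemma \ref{lem:schur} to the Schur complement \eqref{eq:N3}. It shows that on $U_1(M)\cap\{u_2\neq0\}$ we have
\[v_4^2=\Delta\beta_3+u_2\alpha_3^2,\qquad v_3^2=\Delta\beta_4+u_2\alpha_4^2.\]
Differentiating, we find that for $j=3,4$,
\[\Delta\,d\beta_j+\beta_j\,d\Delta+\alpha_j^2\,du_2=0.\]
Take the wedge product with $du_2$, use \eqref{eq:dDelta}, and divide by $\Delta$. The result is
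\[u_2\beta_j\,\omega=d\beta_j\wedge du_2.\]
Hence $\omega$ is regular on this open set away from $\{\Delta=\beta_3=\beta_4=0\}$.

For each value of the base variables with $u_2\neq0$, the function $\beta_j$ is a nonzero quadratic form in $(a_j,b_j)$, because the coefficient of $a_jb_j$ is $1$. So the three equations define a subset of dimension at most $6$ in $U_1\cap\{u_2\neq0\}$. The variety $U_1(M)$ is smooth of dimension $8$ and finite over $U_1$. Thus $\omega$ is regular in codimension one, and hence everywhere.

The last assertion follows from \eqref{eq:kollar}.
\end{proof}

Theorem \ref{thm:intro} follows from Proposition \ref{prop:X} and Theorems \ref{thm:gfr} and \ref{thm:form}.

\begin{corollary}\label{cor:all}
For each $n\geq4$, the smooth projective $n$-fold $Y=X\times\PP^{n-4}$ is globally $F$-regular and unirational. It satisfies $H^0(Y,\Omega^2_Y)\neq0$ and $H^2(Y,\cO_Y)=0$, and it is not separably rationally connected.
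\end{corollary}

\begin{proof}
Let $R$ be a section ring of $X$. The polynomial ring $R[t_0,\dots,t_{n-4}]$ is strongly $F$-regular; this follows from Theorem \ref{thm:facts}(2), applied to a nonzero element of $R$ whose inversion makes $R$ regular. A section ring of $Y$ is a direct summand of this polynomial ring. Hence $Y$ is globally $F$-regular, and so $H^2(Y,\cO_Y)=0$. The form of Theorem \ref{thm:form} pulls back to a nonzero form on $Y$, so $Y$ is not separably rationally connected.

The generic fiber of $f$ is a product of two smooth conics over $k(x,y)$. By the equations in the proof of Proposition \ref{prop:X}, each of them has a point with $a_j=0$ over $k(x^{1/2},y^{1/2})$. The generic fiber becomes rational over this field, so $X$ and $Y$ are unirational.
\end{proof}

\begin{remark}
In the terminology of \cite{JLR}, the fourfold $X$ is not \emph{superior}. By \cite[Theorem 1.3]{JLR} it therefore has a nontrivial purely inseparable crepant cover, although it is smooth.
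\end{remark}

\begin{remark}\label{rem:fibration}
The map $f\colon X\to S$ is a surjective morphism of smooth projective varieties. Its base and its geometric generic fiber are both $\PP^1\times\PP^1$, yet $X$ is not separably rationally connected. Hence \cite[Theorem 0.5]{GLPSTZ} (in the numbering of the arXiv version) needs an additional hypothesis. Here $f$ is not smooth at any point above the ample curve $C$: since $f^*\eta$ is regular, the pull-back of a local generator of $\omega_S$ vanishes along $f^{-1}(C)$. Our example is in characteristic $2$ and does not contradict the statements about threefolds in characteristic $p\geq11$ in that paper.
\end{remark}

\begin{remark}\label{rem:notfano}
The divisor $-K_X$ is not nef. Adjunction on $B$ gives $\omega_Z\cong\cO_Z(-e_3-e_4)$, and the duality in the proof of Lemma \ref{lem:transfer} gives $\omega_X\cong\pi^*\omega_Z$. Where $a_3=z=0$ we have $\det M=b_3^2(u_2u_4+M_{24}^2)$. Fix nonzero pairs $(a_2,b_2)$ and $(a_4,b_4)$ at which the second factor vanishes, and let $(a_1:b_1)$ vary. This defines a complete curve in $Z$ on which $e_1$ has degree $1$, while $e_2$, $e_4$ and $e_1+e_3$ have degree $0$. Thus $-K_Z$ has degree $-1$ on this curve.
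\end{remark}

\end{document}
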